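\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\epsilon}
\newcommand{\cl}{\operatorname{cl}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The hitting time for Freiman homomorphisms on random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Conlon and Gowers showed that, for large $C$, a random subset of $\Z_N$ of density $C(\log N)^{1/3}N^{-2/3}$ typically carries only affine Freiman homomorphisms. We show that the critical value of $C$ is $(2/3)^{1/3}$, and that if the set is grown one element at a time then the property appears exactly when the last isolated element joins an additive quadruple. The hitting time theorem holds in every finite Abelian group and for homomorphisms of every fixed order. We also find the asymptotic Freiman dimension throughout the sparser range, and the sharp threshold at which all Freiman homomorphisms become affine on a positive proportion of the set.
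\end{abstract}

\section{Introduction}

Let $A$ be a subset of an Abelian group $G$. A map $\phi$ from $A$ to another Abelian group is a \emph{Freiman homomorphism} if it sends every solution of $a+b=c+d$ in $A$ to a solution of the same equation. The obvious examples are the restrictions of \emph{affine} maps $x\mapsto\gamma(x)+h$, where $\gamma$ is a group homomorphism defined on $G$. When $A=G$ there are no others. How sparse can a random set be before others appear?

Suppose that $A\subset\Z_N$ contains each element independently with probability $p$. Fiz Pontiveros~\cite{F} proved that if $p=N^{-1/2+\e}$ then with high probability every Freiman homomorphism from $A$ to $\Z_N$ is affine. Conlon and Gowers~\cite{CG} lowered this to $p=C(\log N)^{1/3}N^{-2/3}$ for a large constant $C$, and allowed arbitrary Abelian groups. Their bound has the right order, because for small $C$ some element of $A$ lies in no non-trivial additive quadruple, and its image can be chosen freely. They ended with two problems about the \emph{Freiman dimension} of $A$, which is the dimension of the space of real-valued Freiman homomorphisms modulo constants. One was to describe how it decays between the densities $CN^{-2/3}$ and $C(\log N)^{1/3}N^{-2/3}$. The other was whether it reaches zero at the very moment when every element lies in an additive quadruple. Recently, Lou, Wang, Wu and Yan~\cite{LWWY} found its asymptotic value when $p=cN^{-2/3}$ and $c$ is sufficiently small.

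We solve both problems. For the original question, the outcome is as follows.

\begin{theorem}\label{thm:cyclic}
Let $c$ be a real number and let $A$ be a random subset of $\Z_N$ containing each element independently with probability $p$, where $p^3N^2=\frac23(\log N+\log\log N+c)$. Then the probability that every Freiman homomorphism from $A$ to $\Z_N$ is affine tends to $\exp\bigl(-(2/3)^{1/3}e^{-c/3}\bigr)$.
\end{theorem}

The abstract of the published version of~\cite{F} asserts that non-affine homomorphisms persist until $p^3N^2$ is about $2\log N$, which is incompatible with Theorem~\ref{thm:cyclic}. That is the point at which $A+A-A$ covers $\Z_N$. However, an uncovered element is an obstruction only if it belongs to $A$, and the resulting factor of $p$ turns the $2$ into $2/3$.

To state the general results, fix $k\geq2$, put $r=2k-1$, and let $G$ be an Abelian group of order $n$. A \emph{relation} is a tuple $(a_1,\dots,a_{2k})$ with $a_1+\dots+a_k=a_{k+1}+\dots+a_{2k}$, and the \emph{defect} of a map $\phi$ at this relation is $\sum_{i\leq k}\phi(a_i)-\sum_{i>k}\phi(a_i)$. From now on, a Freiman homomorphism is one of order $k$, that is, a map whose defects all vanish. The definition above is the case $k=2$.

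An \emph{edge} is the set of entries of a relation whose entries are distinct. An element of $A$ is \emph{isolated} if it lies in no edge contained in $A$. A subset $V\subset A$ is \emph{rigid in $A$} if every Freiman homomorphism from $A$ to any Abelian group agrees on $V$ with an affine map, and $A$ is \emph{rigid} if it is rigid in itself. For a field $\F$, we write $\dim_\F A$ for the dimension of the space of Freiman homomorphisms $A\to\F$ modulo restrictions of affine maps. Thus, $\dim_\R A$ is the Freiman dimension.

Torsion in $G$ can make some fields uninformative. Write $G[g]=\{x:gx=0\}$, and call $\F$ \emph{admissible} if $|G[g]|\leq n^{1-1/g}$ for every $2\leq g\leq k$ that is non-zero in $\F$. For large cyclic groups every field is admissible, and we shall see that every $G$ has an admissible field.

\begin{theorem}\label{thm:hit}
Let $A_t$ consist of the first $t$ elements in a uniformly random ordering of $G$, let $\tau$ be the least $t\geq1$ for which $A_t$ has no isolated element, and let $\F$ be admissible. Then, with high probability, the following are equivalent for every $t\geq(\log n)^2$:
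\[\text{(i) } t\geq\tau;\qquad\text{(ii) } A_t\text{ is rigid};\qquad\text{(iii) }\dim_\F A_t=0.\]
\end{theorem}

Some lower bound on $t$ is needed, since affinely independent sets in a vector space over $\F_2$ are rigid. When $\F=\R$, the proof shows that (i) and (iii) are equivalent for all $t\geq2$.

Now let $U=U_p$ contain each element of $G$ independently with probability $p$. Every element of $G$ lies in the same number $d$ of edges, and we put
\[m=pn,\qquad\lambda=\lambda(p)=dp^r.\]
For cyclic groups, $d=(1+O(1/n))\,n^{r-1}/(k!(k-1)!)$. Define
\[\Phi_\lambda(y)=e^{-\lambda y^r}-\frac{\lambda}{r+1}\bigl(1-(r+1)y^r+ry^{r+1}\bigr),\qquad\rho(\lambda)=\max_{0\leq y\leq1}\Phi_\lambda(y).\]
We shall see that $\rho(\lambda)\sim e^{-\lambda}$ as $\lambda\to\infty$.

\begin{theorem}\label{thm:dim}
Let $\F$ be admissible and let $m\geq(\log n)^2$. If $m\rho(\lambda)\to\infty$, then with high probability $\dim_\F U=(1+o(1))m\rho(\lambda)$. If $m\rho(\lambda)\to c\in(0,\infty)$, then $\dim_\F U$ is asymptotically Poisson with mean $c$, and the probability that $U$ is rigid tends to $e^{-c}$.
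\end{theorem}

Conlon and Gowers also remarked, without giving details, that at density $CN^{-2/3}$ every Freiman homomorphism is affine on most of the set. Our last theorem shows exactly when this begins. Let $\alpha(\lambda)$ be the largest solution of $y=1-e^{-\lambda y^r}$ and let $\lambda_*=\inf\{\lambda:\rho(\lambda)>\Phi_\lambda(0)\}$.

\begin{theorem}\label{thm:giant}
Let $G$ be any Abelian group of order $n$, and suppose that $\lambda(p)$ tends to a constant $\lambda>0$. Then, with high probability, the largest subset that is rigid in $U$ has size $o(m)$ if $\lambda<\lambda_*$ and size $(\alpha(\lambda)+o(1))m$ if $\lambda>\lambda_*$.
\end{theorem}

For $k=2$ we have $\lambda_*\approx3.907$. So if $G=\Z_N$ and $p=cN^{-2/3}$, the Freiman dimension is $(1-c^3/8+o(1))pN$ until $c\approx1.984$, at which point the rigid proportion of the set jumps from $0$ to about $0.97$.

These results have close analogues in models with independent edges. Theorem~\ref{thm:hit} resembles the hitting time theorems of \L uczak and Peled~\cite{LuP} and Newman and Paquette~\cite{NP} for the integral homology of random complexes. The function $\rho$ and the constant $\lambda_*$ are known from the rank of sparse random matrices~\cite{ACGM,CEGHR,CFP} and from the work of Linial and Peled~\cite{LP} on real homology. Those theorems cannot be applied here, since our edges are strongly dependent. For instance, however many equations they impose, the identity map is always a solution.

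The proof of Theorem~\ref{thm:hit} has two parts. We first show that Freiman homomorphisms are affine on most of $U$. In~\cite{CG} this was done with a transference principle, which we do not use. Instead, we observe that a small piece of $U$ determines a homomorphism on most of $G$, and that all the constraints that the rest of $U$ places on this piece follow from a few of them. That permits a union bound over small certificates, in the spirit of the container method~\cite{BMS,ST}. We then study the set where a homomorphism differs from its affine approximation. The last step of~\cite{CG} shows that this set is empty when $C$ is large, and we refine that step to show that near the threshold it contains only isolated elements. Sections~\ref{sec:local} and~\ref{sec:giant}, which treat bounded $\lambda$, are not needed for Theorems~\ref{thm:cyclic} and~\ref{thm:hit}.

\section{Some counting and probabilistic lemmas}

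Throughout, $n$ is large, and estimates are uniform in $G$ and $\F$. Implied constants depend only on $k$ and on quantities declared to be fixed or bounded. In all lemmas we assume that $m\geq1$ and $\lambda\leq(\log n)^2$.

Any $r$ entries of a relation determine the last. Hence, for $1\leq j\leq r$, a set of $j$ elements lies in $O(n^{r-j})$ edges. Only $O(n^{r-1})$ of the $n^r$ relations have a repeated entry, so $d\asymp n^{r-1}$, $\lambda\asymp m^r/n$ and $m\leq n^{1/r+o(1)}$.

Distinct elements $x,a_1,\dots,a_r$ form an edge precisely when $x=\sum\e_ia_i$ for some \emph{sign pattern}, by which we mean an $\e\in\{\pm1\}^r$ with sum $1$.

\begin{lemma}\label{lem:signs}
For distinct sign patterns $\e,\e'$, the equations $\sum\e_ia_i=x$ and $\sum\e_i'a_i=x'$ have at most $n^{r-2}|G[2]|$ common solutions, and none unless $x-x'\in2G$.
\end{lemma}

\begin{proof}
Subtracting gives $2\sum_{i\in J}\e_ia_i=x-x'$, where $J$ is the set on which the patterns differ. This set is non-empty and has even size, so it misses some index $j$. There are at most $n^{r-2}|G[2]|$ choices for $(a_i)_{i\neq j}$, and they determine $a_j$.
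\end{proof}

The case $x=x'$ gives the value of $d$ stated for cyclic groups. Call a set \emph{separated} if either $|2G|>n^{1/10}$ or no two of its elements differ by an element of $2G$. The probability that $U$ is not separated is at most $m^2n^{-9/10}=o(1)$. By Lemma~\ref{lem:signs}, if $x$ and $x'$ are distinct elements of a separated set, then only $O(n^{r-11/10})$ sets of size $r$ form an edge with both.

Besides Chernoff's bound, we use two standard inequalities (see~\cite[Chapter 2]{JLR}). Harris's inequality says that two decreasing events are positively correlated, while an increasing and a decreasing event are negatively correlated. Janson's inequality says that $U$ contains no member of a family $\mathcal A$ with probability at most $\exp(-\mu^2/(\mu+\Delta))$. Here $\mu=\sum_{A\in\mathcal A}p^{|A|}$, and $\Delta$ is the sum of $p^{|A\cup A'|}$ over ordered pairs of distinct intersecting members.

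For $W\subset S\subset G$, let $E(W,S)$ be the event that no edge consists of one element of $W$ and $r$ elements of $U\setminus S$.

\begin{lemma}\label{lem:avoid}
Let $W\subset S\subset G$, where $|W|=w$ and $|S|\leq\sqrt n$.
\begin{enumerate}
\item[(i)] $\P[E(W,S)]\leq\exp(-c_0\min\{w\lambda,m\})$ for some constant $c_0>0$.
\item[(ii)] If $W$ is separated and $|S|$ is bounded, then $\P[E(W,S)]=(1+o(1))e^{-w\lambda}$. This remains true if we also require that no edge of $U\cup S$ has between $2$ and $r$ elements in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ consist of the $r$-subsets of $G\setminus S$ that form an edge with an element of $W$. Each element of $W$ accounts for $(1-O(|S|/n))d$ of them, and each arises at most $2^r$ times, so $\mu\asymp w\lambda$. A set of size $j<r$ lies in $O(wn^{r-j-1})$ members, so
\[\Delta=\mu\sum_{j=1}^{r-1}O(wn^{r-j-1}p^{r-j})=O(\mu w\lambda/m).\]
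Janson's inequality gives (i). In the situation of (ii) we have $\mu=w\lambda(1-O(n^{-1/10}))=w\lambda-o(1)$ and $\Delta=o(1)$. Janson's inequality gives the upper bound, and Harris's gives the lower bound $(1-p^r)^{|\mathcal A|}$. Finally, the expected number of edges with between $2$ and $r$ elements in $S$ is $O(m^{r-1}/n)=o(1)$, so the last assertion follows from Harris's inequality.
\end{proof}

We couple the sets $U_p$ by giving the elements of $G$ independent uniform labels in $[0,1]$ and letting $U_p$ consist of those with label at most $p$.

\begin{lemma}\label{lem:moments}
(i) If $\lambda$ is bounded, then with high probability $(1-e^{-\lambda}+o(1))n$ elements of $G$ form an edge with $r$ elements of $U$.

(ii) If $\lambda\leq\frac12\log n$, $p'\leq p$ and $j$ is fixed, then the number of elements of $U_{p'}$ that are isolated in $U$ has $j$th factorial moment $(1+o(1))(p'ne^{-\lambda})^j$.
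\end{lemma}

\begin{proof}
Almost all pairs are separated, so (i) follows from Lemma~\ref{lem:avoid}(ii) and Chebyshev's inequality. For (ii), each separated $j$-tuple contributes at most $(1+o(1))(p'e^{-\lambda})^j$, with equality if it contains no edge. All but $o(n^j)$ tuples are separated and contain no edge. If there are non-separated tuples, then $|2G|\leq n^{1/10}$, and $O(n^{i+(j-i)/10})$ tuples meet exactly $i<j$ cosets of $2G$. Taking one element from each coset shows that such a tuple contributes $O(p'^je^{-i\lambda})$. Since $e^\lambda n^{-9/10}\to0$, the total is negligible.
\end{proof}

\begin{lemma}\label{lem:coset}
If $m\geq\frac12(\log n)^2$, then with high probability no two distinct affine maps on $G$ agree on more than $0.55m$ elements of $U$.
\end{lemma}

\begin{proof}
The set where they agree is contained in a coset of a proper subgroup, and hence in a level set of a non-trivial character. There are at most $n^2$ such level sets, each of size at most $n/2$. Now apply Chernoff's bound.
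\end{proof}

We must also account for relations with repeated entries. The \emph{vector} of a relation is $\sum_{i\leq k}\delta_{a_i}-\sum_{i>k}\delta_{a_i}\in\Z^G$, where $\delta_a$ is the indicator function of $a$. For each edge $e$, fix the vector $v_e$ of one relation that gives rise to it. Call the vector of a relation \emph{stray} if, over $\F$, it is neither zero nor of the form $\pm v_e$. If $u$ is isolated in $A$ and is not in the support of a stray vector supported in $A$, then $\delta_u:A\to\F$ is a Freiman homomorphism.

\begin{lemma}\label{lem:stray}
Every $G$ has an admissible field. If $\F$ is admissible and $u\in G$, then the expected number of stray vectors whose support contains $u$ and lies in $U\cup\{u\}$ is at most $n^{-1/(3r)}$.
\end{lemma}

\begin{proof}
Let $q$ be a prime whose Sylow subgroup is largest, of order $n_q$, say. If $q\nmid g$, then $G[g]$ lies in a product of at most $g-1$ other Sylow subgroups. So $|G[g]|\leq\min\{n_q^{g-1},n/n_q\}\leq n^{1-1/g}$, and $\F_q$ is admissible.

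Consider stray vectors with a given list of $s\leq r$ non-zero coefficients, whose highest common factor is $g$. Then $s\leq2k/g$, and $g\leq k$ is non-zero in $\F$. The coefficients sum to zero, so any $s-1$ of them also have highest common factor $g$. Hence there are $O(n^{s-2}|G[g]|)$ such vectors with $u$ in their support, and they contribute $O(m^{s-1}|G[g]|/n)$. For $g=1$ this is $O(m^{r-1}/n)\leq n^{-1/r+o(1)}$. For $g\geq2$ it is $O(m^{2k/g-1}n^{-1/g})\leq n^{-1/(2r)+o(1)}$.

A stray vector with support of size $2k$ comes from an edge with two sign patterns, and can exist only if $2\neq0$ in $\F$. Then $|G[2]|\leq\sqrt n$, so by Lemma~\ref{lem:signs} these contribute $O(\lambda n^{-1/2})$.
\end{proof}

\section{A few relations force a homomorphism to be nearly affine}

We need two deterministic lemmas. The first will provide the small certificates. Its first part is a standard bound on torsion, which has been used for random complexes in~\cite{HKP}.

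\begin{lemma}\label{lem:lattice}
Let $K\geq2$, let $L\leq\Z^X$ be generated by vectors of Euclidean length at most $K$, and let $Q=\Z^X/L$.
\begin{enumerate}
\item[(i)] The torsion subgroup of $Q$ has order at most $K^{|X|}$.
\item[(ii)] Suppose that $Q$ can be generated by $g$ elements, and let $q\geq2$. Then every set $Y\subset\Z^X$ of vectors of length at most $K$ has a subset of size at most $qg+|X|\log K/\log q$ that generates the same subgroup of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The torsion subgroup is $L'/L$, where $L'$ is the set of integer points in the real span of $L$. Within this span, $L$ has covolume at most $K^{|X|}$ by Hadamard's inequality. The covolume of $L'$ is at least $1$, since its square is a positive integer. This proves (i).

Let $\Lambda\leq Q$ be generated by $Y$. Like every subgroup of $Q$, it can be generated by $g$ elements. For each prime $\ell\leq q$, choose at most $g$ elements of $Y$ that span $\Lambda/\ell\Lambda$, and let $Y_1$ be the set of all those chosen. Then $\Lambda/\langle Y_1\rangle$ is finitely generated and divisible by every prime up to $q$. It is therefore finite, and every prime dividing its order exceeds $q$. By (i), applied to $L+\langle Y_1\rangle$, its order is at most $K^{|X|}$. Now add elements of $Y$ to $Y_1$ one at a time, always choosing one outside the subgroup generated so far. Each step divides the index by more than $q$, so there are at most $|X|\log K/\log q$ steps.
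\end{proof}

The second is a variant of the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR}.

\begin{lemma}\label{lem:blr}
Let $\e\leq2^{-r-4}$, let $D\subset G$ have size at least $3n/4$, and let $F$ be a map from $D$ to an Abelian group whose defect is non-zero on at most $\e n^r$ relations in $D$. Then $F$ agrees with an affine map on all but $2^{r+1}\e n$ elements of $D$.
\end{lemma}

\begin{proof}
Fix $x\in G$. The set $D_x=D\cap(D-x)$ has size at least $n/2$, and on it we define $F_x(a)=F(a+x)-F(a)$. Given $a,b\in D_x$, at least $(n/2)^{r-2}$ tuples $z\in D^{2k-2}$ satisfy
\[a+z_1+\dots+z_{k-1}=b+z_k+\dots+z_{2k-2},\]
as one sees by choosing $z_1$ and $z_k$ last. Replacing $a,b$ by $a+x,b+x$ gives a second relation in $D$. If $F_x(a)\neq F_x(b)$, then one of the two has non-zero defect. Each relation arises at most twice, so $F_x(a)\neq F_x(b)$ for at most $2^{r-1}\e n^2$ pairs. Hence $F_x$ takes a single value $\gamma(x)$ on all but $2^r\e n$ elements of $D_x$.

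For any $x$ and $y$, at least $n/4$ elements $a$ satisfy $a,a+x,a+x+y\in D$. Since $3\cdot2^r\e<1/4$, one of them has $F_x(a)=\gamma(x)$, $F_y(a+x)=\gamma(y)$ and $F_{x+y}(a)=\gamma(x+y)$. So $\gamma$ is a homomorphism. Finally, $F(b)-F(a)=\gamma(b-a)$ for all but $2^r\e n^2$ pairs in $D^2$, and the result follows on fixing a suitable $a$.
\end{proof}

We can now prove the main lemma of this section. The point is that the union bound runs over small subsets of $U$, and not over homomorphisms.

\begin{lemma}\label{lem:main}
For all $\eta,\lambda_0>0$ there exists $\delta>0$ with the following property. Let $\lambda\geq\lambda_0$, let $D\subset G$ be a fixed set of size at least $3n/4$, and let $F$ be a fixed map from $D$ to an Abelian group $Q$. Suppose that every set of defects of $F$ has a subset of size at most $\delta m$ that generates the same subgroup. Then the following holds with high probability. Whenever $\pi:Q\to H$ is a group homomorphism for which $\pi\circ F$ is a Freiman homomorphism on $U\cap D$, the map $\pi\circ F$ agrees with an affine map on all but $\eta m$ elements of $U\cap D$.
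\end{lemma}

\begin{proof}
We may assume that $\eta\leq1/2$, and we put $\e=2^{-r-3}\eta$. For $T\subset D$, let $\Lambda(T)$ be the subgroup generated by the defects of $F$ at relations in $T$. Call $T$ a \emph{certificate} if $T\subset U$, $|T|\leq2k\delta m$ and $\Lambda(T)=\Lambda(U\cap D)$. By hypothesis, a certificate always exists. Fix a set $T\subset D$ of size at most $2k\delta m$.

Suppose first that more than $\e n^r$ relations in $D$ have defect outside $\Lambda(T)$. They give a family of $\Omega(\e n^r)$ edges, none of which can lie in $U$ if $T$ is a certificate. For this family, $\mu=\Omega(\e m\lambda)$ and
\[\Delta=\mu\sum_{j=1}^rO(n^{r-j}p^{r+1-j})=O(\mu\lambda).\]
By the inequalities of Janson and Harris, $T$ is a certificate with probability at most $p^{|T|}e^{-cm}$, for some $c=c(\eta,\lambda_0,k)>0$.

Otherwise, Lemma~\ref{lem:blr} gives an affine map $G\to Q/\Lambda(T)$ that agrees with $F$ modulo $\Lambda(T)$ outside a set $D_T\subset D$ of size at most $\eta n/4$. By Chernoff's bound, the probability that $T\subset U$ and $|(U\setminus T)\cap D_T|>\eta m/2$ is at most $p^{|T|}e^{-\eta m/12}$.

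Now
\[\sum_{|T|\leq2k\delta m}p^{|T|}\leq\sum_{j\leq2k\delta m}\frac{m^j}{j!}\leq\Bigl(\frac e{2k\delta}\Bigr)^{2k\delta m}.\]
So if $\delta$ is small enough, then with high probability every certificate $T$ is of the second kind and satisfies $|U\cap D_T|\leq|T|+\eta m/2\leq\eta m$. Any $\pi$ as in the statement vanishes on $\Lambda(T)$, so $\pi\circ F$ agrees with an affine map outside $D_T$.
\end{proof}

\begin{corollary}\label{cor:most}
For every $\eta>0$ there exists $C$ such that, if $\lambda\geq C$, then with high probability every Freiman homomorphism on $U$ agrees with an affine map on all but $\eta m$ elements.
\end{corollary}

\begin{proof}
Assume that $\eta\leq1$, and choose a constant $\lambda'$ with $e^{-\lambda'}<\eta/8$. Write $U$ as a union of independent random sets $X$ and $U'$, where the density $p'$ of $X$ satisfies $\lambda(p')=\lambda'$. By taking $C$ large, we make $p'/p$ as small as we like. Let $D$ be the set of elements of $G$ that form an edge with $r$ elements of $X$. With high probability $|X|\leq2p'n$ and, by Lemma~\ref{lem:moments}(i), $|G\setminus D|\leq\eta n/4$. Fix such an $X$.

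For each $x\in D$, choose a representation $x=\sum\e_ia_i$ with $a_i\in X$ and $\e$ a sign pattern, and put $F(x)=\sum\e_i\delta_{a_i}\in\Z^X$. The defects of $F$ have length at most $2kr$. By Lemma~\ref{lem:lattice}(ii), with $L=0$ and $q=2$, every set of them is generated by $O(|X|)$ of its members. So for large $C$, Lemma~\ref{lem:main} applies to $U'$, with $\eta/3$ in place of $\eta$ and $\lambda_0=1$.

If $\phi:U\to H$ is a Freiman homomorphism and $\pi(\delta_a)=\phi(a)$ for $a\in X$, then $\phi=\pi\circ F$ on $U'\cap D$. Thus $\phi$ is affine on all but $\eta m/3$ elements of $U'\cap D$. With high probability, $X$ and $U'\setminus D$ also have at most $\eta m/3$ elements each.
\end{proof}

\section{Isolated elements are the last obstruction}

If a Freiman homomorphism differs from an affine map precisely on a set $W$, then no edge meets $W$ in exactly one element. We shall show that a small set with this property consists almost entirely of isolated elements. In order to handle a whole interval of the process at once, we work with two densities $p\leq p'\leq2p$. The quantities $m$ and $\lambda$ refer to $p$.

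Call $S\subset G$ \emph{connected} if the edges contained in $S$ form a connected hypergraph on $S$.

\begin{lemma}\label{lem:connected}
There is a constant $C_1$ such that, if $\lambda\geq1$ and $s\leq m$, then the expected number of connected subsets of $U_{p'}$ of size $s$ is at most $m(C_1\lambda)^s$.
\end{lemma}

\begin{proof}
List the elements of a connected set $S$ as follows. Start with any one of them, and treat the listed elements in order. When treating $x$, repeatedly choose an edge in $S$ that contains $x$ and an unlisted element, and append its unlisted elements, until no such edge remains. There are fewer than $s$ steps. The positions of the elements treated at these steps form a non-decreasing sequence, for which there are at most $4^s$ possibilities.

At a step that appends $i$ elements, there are at most $s^{r-i}$ choices for the old elements of the edge other than $x$, and then $O(n^{i-1})$ choices for the edge. Summing over $i$, a step therefore contributes a factor $\sum_{i=1}^rO(s^{r-i}n^{i-1}p^i)=O(\lambda)$ to the expectation. The first element contributes $p'n\leq2m$.
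\end{proof}

Call $W\subset U_{p'}$ a \emph{trap} if it has two properties. First, no edge consists of an element of $W$ and $r$ elements of $U_p\setminus W$. Second, $W$ becomes a connected graph when we join any two of its elements that lie in a common edge of $U_{p'}$.

\begin{lemma}\label{lem:traps}
There is a constant $\eta\in(0,1)$ with the following property. If $\lambda\to\infty$ and $Z$ is the union of all separated traps of size between $2$ and $\eta m$, then $\E|Z|\leq me^{-3\lambda/2}+o(1)$.
\end{lemma}

\begin{proof}
A trap $W$ of size $w\geq2$ lies in a connected set $S\subset U_{p'}$ of size at most $2kw$, obtained from a spanning tree of its graph. The event $E(W,S)$ holds for $U_p$, and it is independent of the event $S\subset U_{p'}$.

Suppose that $w\leq m/\lambda$. By Lemma~\ref{lem:connected}, the expected number of pairs $W\subset S\subset U_{p'}$ with these sizes and with $S$ connected is at most $\sum_{s\leq2kw}m(2C_1\lambda)^s\leq m\lambda^{4kw}$. Let $w_0=\lceil4/c_0\rceil$. Using Lemma~\ref{lem:avoid}(ii) for $w\leq w_0$ and Lemma~\ref{lem:avoid}(i) for $w>w_0$, we find that these traps contribute at most
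\[m\sum_{2\leq w\leq w_0}2w\lambda^{4kw}e^{-w\lambda}+m\sum_{w>w_0}w\lambda^{4kw}e^{-c_0w\lambda}\leq me^{-3\lambda/2}.\]
For larger traps we use only the event $E(W,W)$. They contribute at most
\[\sum_{m/\lambda<w\leq\eta m}w\binom nw(2p)^we^{-c_0m}\leq m(2e/\eta)^{\eta m}e^{-c_0m},\]
which is $o(1)$ if $\eta$ is small enough.
\end{proof}

For the rest of this section, $\eta$ and $Z$ are as in Lemma~\ref{lem:traps}.

\begin{corollary}\label{cor:structure}
Suppose that $\lambda\to\infty$ and $p'\leq(1+\eta/3)p$. Then, with high probability, for every $p''\in[p,p']$, every Freiman homomorphism on $U_{p''}$ agrees with an affine map at all elements that are neither isolated in $U_{p''}$ nor in $Z$.
\end{corollary}

\begin{proof}
With high probability $U_{p'}$ is separated, $|U_{p'}\setminus U_p|\leq\eta m/2$, and Corollary~\ref{cor:most} holds for $U_p$ with $\eta/2$. Then a Freiman homomorphism on $U_{p''}$ differs from some affine map on a set $W_0$ of size at most $\eta m$. Join two elements of $W_0$ if they lie in a common edge of $U_{p''}$, and let $W$ be a component of this graph. No edge of $U_{p''}$ meets $W_0$ in exactly one element, so the same is true of $W$. Hence $W$ is either a single isolated element or a separated trap of size at least $2$.
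\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
As $p$ increases, $U_p$ runs through the sets $A_t$. Let $p_-$ be the larger solution of $pne^{-\lambda(p)}=\sqrt{\log n}$, so that $\lambda_-=\lambda(p_-)\sim\frac1r\log n$. Let $p_+=(1+\eta/3)p_-$.

We first show that, with high probability, no element with label greater than $p_-$ is isolated when it arrives. Define $p_2$ by $\lambda(p_2)=2\log n$. By Lemma~\ref{lem:avoid}(ii), the expected number of such elements is at most
\[2\int_{p_-}^{p_2}ne^{-\lambda(p)}\,dp+2ne^{-\lambda(p_2)}\leq\frac{2np_-e^{-\lambda_-}}{r\lambda_-}+\frac2n=o(1),\]
where we used the inequality $\lambda(p)\geq\lambda_-+r\lambda_-(p-p_-)/p_-$.

Let $p_*$ be the least $p\geq p_-$ for which $U_p$ has no isolated element. The expected number of isolated elements of $U_{p_+}$ tends to zero, so with high probability $p_*\leq p_+$. Apply Lemma~\ref{lem:traps} and Corollary~\ref{cor:structure} to the densities $p_-$ and $p_+$. With high probability $Z$ is empty, and so $U_{p_*}$ is rigid. A rigid set remains rigid when we add an element that is not isolated. Hence $U_p$ is rigid for every $p\geq p_*$.

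Next we show that, with high probability, every non-empty $U_p$ with $p<p_*$ has an isolated element $u$ that is not in the support of a stray vector supported in $U_p$. By Lemma~\ref{lem:stray} and Harris's inequality, the expected number of isolated elements of $U_{p_-}$ that lie in the support of a stray vector supported in $U_{p_+}$ is $O(n^{-1/(3r)}\sqrt{\log n})$. So we may assume that there are none. Put $p_0=p_-(\log n)^{-2/5}$. There are three ranges.
\begin{itemize}
\item If $p_-\leq p<p_*$, take any isolated element of $U_p$. By the first step, it was already present and isolated in $U_{p_-}$.
\item If $p_0\leq p<p_-$, take an element of $U_{p_0}$ that is isolated in $U_{p_-}$. The expected number of these is asymptotic to $(\log n)^{1/10}$, so one exists with high probability by Lemma~\ref{lem:moments}(ii) and Chebyshev's inequality.
\item If $p<p_0$, take the first element of the process. Given this element and its label, the others lie in $U_{p_0}$ independently with probability at most $p_0$. So the probability that it lies in an edge or a stray support within $U_{p_0}$ is at most $\lambda(p_0)+n^{-1/(3r)}$. This is $o(1)$, since $r\geq3$.
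\end{itemize}
It follows that $U_{p_*}=A_\tau$, and that for each $t<\tau$ there is $u\in A_t$ such that $\delta_u:A_t\to\F$ is a Freiman homomorphism. With high probability, the random set of density $(\log n)^2/2n$ is contained in $A_t$ for every $t\geq(\log n)^2$. Applying Lemma~\ref{lem:coset} to this set shows that an affine map vanishing on $A_t\setminus\{u\}$ is zero. So $\delta_u$ is not affine, and both (ii) and (iii) fail.
\end{proof}

The same tools give the dimension whenever $\lambda$ is large.

\begin{corollary}\label{cor:large}
Let $\F$ be admissible and let $\lambda\to\infty$. If $me^{-\lambda}\to\infty$, then with high probability $\dim_\F U=(1+o(1))me^{-\lambda}$. If $me^{-\lambda}\to c\in(0,\infty)$, then $\dim_\F U$ is asymptotically Poisson with mean $c$, and $U$ is rigid with probability tending to $e^{-c}$.
\end{corollary}

\begin{proof}
In both cases $\lambda\leq\frac12\log n$. Let $I$ be the set of isolated elements, and let $I'$ consist of those that are not in the support of a stray vector supported in $U$. By Lemma~\ref{lem:moments}(ii), $|I|=(1+o(1))me^{-\lambda}$ with high probability in the first case, and $|I|$ is asymptotically Poisson with mean $c$ in the second. By Lemma~\ref{lem:coset}, the functions $\delta_u$ with $u\in I'$ are with high probability independent modulo affine maps. Together with Corollary~\ref{cor:structure} for $p'=p$, this gives
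\[|I'|\leq\dim_\F U\leq|I|+|Z|.\]
By Lemma~\ref{lem:stray} with Harris's inequality, and by Lemma~\ref{lem:traps}, both $\E|I\setminus I'|$ and $\E|Z|$ are $o(me^{-\lambda})$. This proves the first assertion. In the second case $I=I'$ and $Z=\emptyset$ with high probability, and then $\dim_\F U=|I|$ and $U$ is rigid if and only if $I$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cyclic}]
Here $\lambda=\frac13(\log N+\log\log N+c)+o(1)$, so $me^{-\lambda}\to(2/3)^{1/3}e^{-c/3}$. Use the preceding proof with $\F=\Q$. With high probability, either $I$ is empty and $A$ is rigid, or some $\delta_u$ is an integer-valued Freiman homomorphism. In the latter case its reduction modulo $N$ is not affine, by Lemma~\ref{lem:coset}.
\end{proof}

\section{The local structure determines the dimension}\label{sec:local}

We begin with the facts we need about $\Phi=\Phi_\lambda$.

\begin{lemma}\label{lem:phi}
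We have $\rho(\lambda)=\max\{\Phi(0),\Phi(\alpha(\lambda))\}\geq e^{-\lambda}$, and $\rho(\lambda)\sim e^{-\lambda}$ as $\lambda\to\infty$. For $\lambda<\lambda_*$ the only maximizer of $\Phi$ is $0$. For $\lambda>\lambda_*$ the only maximizer is $\alpha(\lambda)$, which in this range is continuous, increasing and greater than $0.86$.
\end{lemma}

\begin{proof}
We have $\Phi(1)=e^{-\lambda}$ and $\Phi'(y)=r\lambda y^{r-1}(1-y-e^{-\lambda y^r})$. On $(0,1)$, this derivative has the sign of $\lambda-\kappa(y)$, where $\kappa(y)=-y^{-r}\log(1-y)=\sum_{j\geq1}y^{j-r}/j$. The function $\kappa$ is strictly convex and tends to infinity at both ends of the interval. So the only possible maximizers are $0$ and the larger solution of $\kappa(y)=\lambda$, which is $\alpha=\alpha(\lambda)$. For fixed $y>0$, the difference $\Phi_\lambda(y)-\Phi_\lambda(0)$ is strictly convex in $\lambda$ and vanishes at $\lambda=0$. Once it is non-negative at some $\lambda>0$, it is therefore positive at every larger $\lambda$. Also $\lambda_*\leq r+1$, since $\Phi_{r+1}(0)=0$. This gives everything except the numerical bound and the asymptotic formula.

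Let $\lambda>\lambda_*$, and let $Y$ be Poisson with mean $b=\lambda\alpha^r$, so that $\alpha=1-e^{-b}$. Then
\[0<\Phi(\alpha)-\Phi(0)=\frac{b\alpha}{r+1}-\P[Y\geq2],\qquad b\alpha=\E[Y1_{Y\geq2}]\leq(b+2)\P[Y\geq2].\]
Hence $b>r-1\geq2$ and $\alpha>1-e^{-2}>0.86$. As $\lambda\to\infty$, it follows that $1-\alpha=e^{-\lambda\alpha^r}$ is exponentially small, and hence asymptotic to $e^{-\lambda}$. Finally, $\Phi(\alpha)=1-\alpha-O(\lambda(1-\alpha)^2)$.
\end{proof}

From now on, unless we say otherwise, $\lambda(p)$ tends to a fixed positive constant, which we also call $\lambda$. In particular, $m^r\asymp n$. We shall use several times the fact that a non-negative random variable that is at least $(a-o(1))m$ with high probability, and has mean at most $(a+o(1))m$, is equal to $(a+o(1))m$ with high probability.

A \emph{hypertree} is built from a root by repeatedly attaching an edge that consists of one existing vertex and $r$ new ones, its \emph{children}. Let $\mathcal T$ be the random hypertree in which the numbers of child edges at the vertices are independent Poisson variables of mean $\lambda$, and let $\mathcal T_\ell$ be its first $\ell$ generations. For $x\in G$, let $B_\ell(x)$ be the hypergraph rooted at $x$ that is formed by the edges of $U\cup\{x\}$ containing a vertex at distance less than $\ell$ from $x$.

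\begin{lemma}\label{lem:local}
Fix $\ell$ and a finite hypertree $T$ of depth at most $\ell$. With high probability, the proportion of $x\in G$ with $B_\ell(x)\cong T$ is $\P[\mathcal T_\ell\cong T]+o(1)$, and so is the proportion of $x\in U$.
\end{lemma}

\begin{proof}
If $T$ has $j$ edges and $w$ vertices of depth less than $\ell$, then
\[\P[\mathcal T_\ell\cong T]=(r!\lambda)^je^{-w\lambda}/|\mathrm{Aut}\,T|.\]
Let $T'$ be another such hypertree, with parameters $j'$ and $w'$, and let $\{x,x'\}$ be separated. Embed $T$ and $T'$ disjointly in $G$ with roots $x$ and $x'$, one edge at a time, keeping the vertex set separated and creating no additional edges.

We claim that at each step only $o(d)$ of the $d$ available edges are unsuitable. Indeed, $O(n^{r-2})$ of them meet a second old vertex, and $O(n^{r-2+1/10})$ destroy separation. An additional edge containing some but not all of the new vertices imposes a second, independent equation with unit coefficients, which leaves $O(n^{r-2})$ choices. An additional edge containing all of them leaves $O(n^{r-11/10})$ choices, by Lemma~\ref{lem:signs}. So there are $(1-o(1))(r!d)^{j+j'}$ embeddings.

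Consider one with vertex set $S$, and let $W$ be the set of its vertices of depth less than $\ell$. If $S\setminus\{x,x'\}\subset U$ and the stronger event of Lemma~\ref{lem:avoid}(ii) holds, then $B_\ell(x)$ and $B_\ell(x')$ are the two embedded hypertrees. This has probability $(1+o(1))p^{r(j+j')}e^{-(w+w')\lambda}$, independently of whether $x$ and $x'$ lie in $U$. Hence
\[\P[B_\ell(x)\cong T,\ B_\ell(x')\cong T']\geq\P[\mathcal T_\ell\cong T]\,\P[\mathcal T_\ell\cong T']-o(1).\]
The main terms sum to $1$ over all $T$ and $T'$, so asymptotic equality holds. Chebyshev's inequality completes the proof.
\end{proof}

Let $N_\F(A,P)$ be the dimension of the space of functions $\phi:A\to\F$ that vanish on $A\cap P$ and satisfy $\sum_xv_e(x)\phi(x)=0$ for every edge $e\subset A$. Write $N_\F(A)=N_\F(A,\emptyset)$. If $X\subset U$ and $b(X)$ is the number of edges of $U$ that are not contained in $X$, then counting equations gives
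\begin{equation}\label{eq:cover}
N_\F(U)\geq N_\F(X)+|U\setminus X|-b(X).
\end{equation}
To choose $X$, say that every vertex of a hypertree is \emph{$0$-supported}, and that a vertex is \emph{$(\ell+1)$-supported} if it has a child edge whose $r$ children are all $\ell$-supported. The probability $\alpha_\ell$ that the root of $\mathcal T$ is $\ell$-supported satisfies $\alpha_0=1$ and $\alpha_{\ell+1}=1-e^{-\lambda\alpha_\ell^r}$, so it decreases to $\alpha(\lambda)$. Let $X_\ell$ be the set of $u\in U$ for which $B_\ell(u)$ is a hypertree with $\ell$-supported root.

\begin{lemma}\label{lem:lower}
For every $\e>0$ and all sufficiently large fixed $\ell$, with high probability $|U\setminus X_\ell|-b(X_\ell)\geq(\Phi(\alpha(\lambda))-\e)m$. Moreover, with high probability $N_\F(U)\geq(\rho(\lambda)-o(1))m$ for every $\F$.
\end{lemma}

\begin{proof}
Put $y=\alpha_\ell$. By Lemma~\ref{lem:local}, with high probability $|U\setminus X_\ell|=(1-y+o(1))m$. The number of edges of $U$ has mean $(1+o(1))\lambda m/(r+1)$, and Lemma~\ref{lem:local} gives a matching lower bound, so it is $(1+o(1))\lambda m/(r+1)$ with high probability.

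Deleting a child edge of the root of a hypertree leaves $r+1$ hypertrees, rooted at the vertices of that edge. In $\mathcal T$, the expected number of child edges for which at least $r$ of these roots are $\ell$-supported is $\lambda(y^{r+1}+(r+1)y^r(1-y))$. If $B_{\ell+1}(u)$ is a hypertree, then every such edge through $u$ is contained in $X_\ell$, since the remaining vertex is supported by the edge itself. Lemma~\ref{lem:local} therefore gives
\[b(X_\ell)\leq\frac{\lambda m}{r+1}\bigl(1-(r+1)y^r+ry^{r+1}\bigr)+o(m).\]
Letting $\ell$ grow proves the first assertion. For the second, apply~\eqref{eq:cover} with $X=X_\ell$ and with $X=\emptyset$, and use Lemma~\ref{lem:phi}.
\end{proof}

For the upper bound we start with the real numbers, where we follow the calculation of Linial and Peled~\cite{LP}, which builds on work of Bordenave, Lelarge and Salez~\cite{BLS}. Let $P_s$ be a random subset of $G$ of density $s$, independent of $U$. We call its elements \emph{pinned}. Put
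\[\rho_s=\max_{0\leq y\leq1}\bigl(\Phi(y)-se^{-\lambda y^r}\bigr).\]

\begin{lemma}\label{lem:real}
For fixed $s\in[0,1/2]$, we have $\E N_\R(U,P_s)\leq(\rho_s+o(1))m$.
\end{lemma}

\begin{proof}
The dimension of the space of solutions is the trace of the orthogonal projection onto it. This is the sum over $u\in U$ of the maximum of $\phi(u)^2$ over solutions of Euclidean norm at most $1$. The maximum can only increase if we keep just the equations of $B_\ell(u)$ and the pins at distance less than $\ell$ from $u$. By Lemma~\ref{lem:local}, it follows that $\E N_\R(U,P_s)\leq(\E h_\ell+o(1))m$, where $h_\ell$ is the corresponding maximum at the root of $\mathcal T_\ell$, with vertices pinned independently with probability $s$.

Now $1/h_\ell$ is the least squared norm of a solution taking the value $1$ at the root. The least value of $\sum c_i^2/t_i$ subject to $\sum\pm c_i=1$ is $1/\sum t_i$. So $h_\ell=0$ if the root is pinned, and otherwise
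\[h_\ell=\Bigl(1+\sum_j1/Y_j\Bigr)^{-1},\]
where $Y_j$ is the sum of the values of $h_{\ell-1}$ at the children in the $j$th child edge, and $1/0=\infty$. The sequence $h_\ell$ decreases to a limit $h$ that satisfies the same recursion. In particular, $y=\P[h=0]$ satisfies $1-y=(1-s)e^{-\lambda y^r}$.

When $h>0$ we have $h=1-\sum_jh/Y_j$. Let $Y$ be a sum of $r$ independent copies of $h$, independent of $h$. Removing one term from a size-biased Poisson sum leaves a sum with the original distribution, so
\[\E h=1-y-\lambda\,\E\Bigl[\frac h{h+Y}1_{h>0,\,Y>0}\Bigr].\]
By symmetry between the $r+1$ copies of $h$, the last expectation is $(1-y^{r+1})/(r+1)-(1-y)y^r$. Hence $\E h=\Phi(y)-se^{-\lambda y^r}\leq\rho_s$.
\end{proof}

To pass to other fields, we replace the coefficients by indeterminates, one column at a time. That the rank should depend only on the positions of the non-zero entries is the theme of~\cite{CEGHR}, and from~\cite{ACGM,CEGHR} we take the idea of pinning random coordinates to destroy short dependencies. Those papers need this for uniformly random tuples of coordinates. Here we need it for the very sparse family of tuples that surround a new element.

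\begin{lemma}\label{lem:field}
For fixed $s\in[0,1/2]$ and every field $\F$, we have $\E N_\F(U,P_s)\leq(\rho_s+o(1))m$.
\end{lemma}

\begin{proof}
Adjoin to $\F$ an indeterminate $\xi_{e,x}$ for each edge $e$ and each $x\in e$. For $S\subset G$, define $N(A,P,S)$ like $N_\F(A,P)$, but over this larger field and with $v_e(x)$ replaced by $\xi_{e,x}$ whenever $x\in S$. Then $N(A,P,\emptyset)=N_\F(A,P)$. Also $N(A,P,G)\leq N_\R(A,P)$, because a minor that is non-zero over $\R$ has a non-zero term in its expansion, and there is no cancellation among the indeterminates.

Let $f(z,\sigma)=\E N(U,P_\sigma,S)$, where $S$ is an independent random set of density $z$. By Lemma~\ref{lem:real}, it is enough to prove that $f(0,s)\leq f(1,s)+o(m)$. Write $P=P_\sigma$, and call $x\notin U$ \emph{sensitive} if
\[N(U\cup\{x\},P,S\cup\{x\})\neq N(U\cup\{x\},P,S\setminus\{x\}).\]
Changing one column changes the rank by at most $1$, so differentiating in $z$ gives
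\begin{equation}\label{eq:russo}
|\partial f/\partial z|\leq\frac p{1-p}\,\E\,\#\{\text{sensitive }x\}.
\end{equation}

Fix a small $\e>0$. Let $\mathcal X$ be the set of $x\notin U$ for which $B_1(x)$ is a hypertree with at most $J$ edges, and let $\Gamma(x)$ be the set of vertices of $B_1(x)$ other than $x$. If $J=J(\e)$ is large, then with high probability $|G\setminus\mathcal X|\leq\e n$ and $|U|\leq2m$. Also, with high probability no element of $G$ is a signed sum of $r$ distinct elements of $U$ in more than $\sqrt m$ ways. Indeed, each fixed moment of the number of ways is bounded, because a further representation with $i\geq1$ new elements contributes a factor $O(n^{i-1}p^i)=O(1)$, and we may apply Markov's inequality to the $(2r+1)$th moment. Fix such a $U$, and fix $S$.

Each $u\in U$ lies in $\Gamma(x)$ for $O(m^{r-1})=O(n/m)$ elements $x\in\mathcal X$. Any two elements of $U$ lie together in $\Gamma(x)$ for $O(nm^{-3/2})$ elements $x\in\mathcal X$. To see this, note that they lie in the same edge through $x$ for $O(m^{r-2})$ values of $x$. If they lie in different edges, then the other $2r-2$ elements of $U$ in those edges are distinct and have one of boundedly many prescribed signed sums, which leaves $O(m^{r-2}\sqrt m)$ choices.

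Let $\cl(P)$ be the set of $u\in U$ such that every solution on $U$ that vanishes on $U\cap P$ also vanishes at $u$. Say that $x\in\mathcal X$ \emph{threatens} $u\in\Gamma(x)\setminus\cl(P)$ if $u\in\cl(P\cup(\Gamma(x)\setminus\{u\}))$. We claim that an element of $\mathcal X$ that threatens nothing is not sensitive. This is clear if $x\in P$. Otherwise, let $V$ be the space of solutions on $U$ that vanish on $U\cap P$. The evaluations at the points of $\Gamma(x)\setminus\cl(P)$ are linearly independent functionals on $V$. The new equations have the form $c_i\phi(x)+\psi_i(\phi)=0$, with $c_i\neq0$ and $\psi_i\in V^*$. Since the edges through $x$ are otherwise disjoint, the non-zero $\psi_i$ are linearly independent. So the rank of the new equations is the number of non-zero $\psi_i$, plus $1$ if some $\psi_i$ is zero. This does not depend on the $c_i$, which proves the claim.

Call $u$ \emph{unstable} if at least $\e n/m$ elements threaten it. The number of sensitive elements is then at most
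\[3\e n+O(n/m)\,\#\{\text{unstable }u\}.\]
If $u$ is unstable, then by the bound for pairs we can greedily choose $\Omega_\e(\sqrt m)$ threatening elements $x$ for which the sets $\Gamma(x)\setminus\{u\}$ are disjoint. These sets have size at most $rJ$. So if we add to $P$ an independent random set of density $\e^2$, then with probability at least $1/2$ one of them becomes pinned and $u$ enters the closure. Writing $g(\sigma)=\E|\cl(P_\sigma)|$, we conclude that the expected number of unstable elements is at most $2(g(\sigma+\e^2)-g(\sigma))$. As $g$ is increasing and at most $2m$, the average of this over $\sigma\in[s,s+\e]$ is at most $4\e m$.

The excluded sets $U$ contribute $o(m)$ to~\eqref{eq:russo}. Integrating over $z$, we find that the average of $|f(1,\sigma)-f(0,\sigma)|$ over $\sigma\in[s,s+\e]$ is $O(\e m)$, with a constant independent of $\e$. In this range $|f(z,\sigma)-f(z,s)|\leq\e m$. Since $\e$ was arbitrary, the result follows.
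\end{proof}

Lemmas~\ref{lem:lower} and~\ref{lem:field} show that for each field $\F$, admissible or not, with high probability
\begin{equation}\label{eq:nullity}
N_\F(U)=(\rho(\lambda)+o(1))m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
By passing to subsequences, we may assume that $\lambda(p)$ has a limit in $[0,\infty]$. If the limit is infinite, apply Corollary~\ref{cor:large} and Lemma~\ref{lem:phi}. Otherwise $m\rho(\lambda)\to\infty$. The affine maps $G\to\F$ form a space of dimension at most $1+\log_2n$, and by Lemma~\ref{lem:stray} the expected number of stray vectors supported in $U$ is $o(m)$. So with high probability $\dim_\F U=N_\F(U)-o(m)$. If the limit is positive, we are done by~\eqref{eq:nullity}. If it is zero, then $U$ has $o(m)$ edges with high probability and $\rho(\lambda)\to1$.
\end{proof}

\section{A large rigid subset appears suddenly}\label{sec:giant}

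In Corollary~\ref{cor:most}, certificates were small because the set $X$ was small. We now apply Lemma~\ref{lem:main} with an $X$ that makes up most of $U$. Certificates will still be small, because the group that $X$ generates needs few generators.

\begin{lemma}\label{lem:sprinkle}
Let $\lambda>\lambda_*$, and let $W$ be a random set, independent of $U$, whose density is asymptotic to a fixed positive multiple of $p$. Then, with high probability, every Freiman homomorphism on $U\cup W$ agrees with an affine map on at least $(\alpha(\lambda)-o(1))|W|$ elements of $W$.
\end{lemma}

\begin{proof}
Fix a small $\e>0$, and let $\beta>0$ be a constant to be chosen later. Since $\Phi(\alpha(\lambda))=\rho(\lambda)$, Lemma~\ref{lem:lower}, \eqref{eq:cover} and~\eqref{eq:nullity} give an $\ell$ such that $X=X_\ell$ satisfies $N_\F(X)\leq\beta m$ with high probability, for each fixed $\F$. We may also assume that $|X|\leq2m$.

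Let $Q$ be the quotient of $\Z^X$ by the vectors $v_e$ with $e\subset X$, so that $N_\F(X)=\dim\mathrm{Hom}(Q,\F)$. Put $K=2kr$. By Lemma~\ref{lem:lattice}(i), every prime $t$ satisfies
\[N_{\F_t}(X)\leq N_\Q(X)+2m\log K/\log t.\]
For all $t$ above some constant this is at most $2\beta m$, and the finitely many smaller primes can be treated one by one. So with high probability $Q$ is generated by at most $2\beta m$ elements.

Let $D$ be the set of elements of $G$ that form an edge with $r$ elements of $X$. It contains every $x\notin U$ for which $B_{\ell+1}(x)$ is a hypertree with $(\ell+1)$-supported root. By Lemmas~\ref{lem:local} and~\ref{lem:phi}, with high probability $|D|\geq(\alpha(\lambda)-\e)n\geq3n/4$. Fix such a $U$, and define $F:D\to Q$ by choosing representations as in Corollary~\ref{cor:most}.

By Lemma~\ref{lem:lattice}(ii), every set of defects of $F$ is generated by at most $2q\beta m+2m\log K/\log q$ of its members. Taking first $q$ large and then $\beta$ small, we make this an arbitrarily small multiple of $\E|W|$. So Lemma~\ref{lem:main} applies to $W$ with $\eta=\e$. Every Freiman homomorphism on $U\cup W$ has the form $\pi\circ F$ on $W\cap D$, and with high probability $|W\cap D|\geq(\alpha(\lambda)-2\e)|W|$. The result follows, since $\e$ was arbitrary.
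\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:giant}]
Let $V$ be a largest subset that is rigid in $U$. We first bound $\E|V|$ from above. Take an admissible field $\F$, and let $M$ be the number of stray vectors supported in $U$. Among the Freiman homomorphisms $U\to\F$, those that vanish on $V$ have codimension at most $1+\log_2n$. Therefore
\[N_\F(U,P_s)\geq N_\F(U)-M-1-\log_2n-|(U\setminus V)\cap P_s|.\]
Taking expectations and using Lemmas~\ref{lem:stray}, \ref{lem:lower} and~\ref{lem:field}, we obtain, for fixed $0<s\leq1/2$,
\[1-\E|V|/m\geq(\rho(\lambda)-\rho_s)/s-o(1)\geq e^{-\lambda y_s^r}-o(1),\]
where $y_s$ attains the maximum defining $\rho_s$. As $s\to0$, $y_s$ tends to the unique maximizer $y_0$ of $\Phi$, which satisfies $e^{-\lambda y_0^r}=1-y_0$. So $\E|V|\leq(y_0+o(1))m$. This settles the case $\lambda<\lambda_*$, where $y_0=0$.

Now let $\lambda>\lambda_*$, so that $y_0=\alpha(\lambda)$. It remains to prove the lower bound. Fix $0<\e<10^{-3}$ and put $\theta=\alpha(\lambda)-2\e$. Choose $j$ so large that $\lambda'=\lambda(1-2/j)^r$ satisfies $\lambda'>\lambda_*$ and $\alpha(\lambda')>\alpha(\lambda)-\e$. Write $U$ as a union of independent random sets $W_1,\dots,W_j$ of equal density. With high probability each has size $(1+o(1))m/j$, and any two share $o(m)$ elements.

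Let $\iota$ be the natural map from $U$ to the quotient of $\Z^U$ by the vectors of all relations in $U$. It is a Freiman homomorphism through which every other one factors, so any set on which it agrees with an affine map is rigid in $U$. Apply Lemma~\ref{lem:sprinkle} with $W$ equal to each $W_i$ and to each $W_1\cup W_i$, the remaining sets playing the role of $U$. With high probability, we obtain affine maps $a_i$ and $a_{1i}$ that agree with $\iota$ on a proportion at least $\theta$ of $W_i$ and of $W_1\cup W_i$, respectively.

Then $a_i$ and $a_{1i}$ agree on a proportion at least $1-3(1-\theta)-o(1)>0.56$ of $W_i$, so they are equal by Lemma~\ref{lem:coset}. Similarly, $a_1=a_{1i}$. Thus all the $a_i$ coincide, and $|V|\geq(\theta-o(1))m$.
\end{proof}

\section{Concluding remarks}

Admissibility cannot be dropped from the statements about dimension. If $G$ is a vector space over $\F_2$, then the relations $a+a=b+b$ force every real-valued Freiman homomorphism to be constant, however small the set is. In such a group, isolated elements are detected by homomorphisms to $\F_2$ instead.

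Theorem~\ref{thm:giant} says nothing about the point $\lambda=\lambda_*$. It would be interesting to know whether, in the random process, a large rigid subset is created by the arrival of a single element. Experiments on random complexes~\cite{KLNP} reveal a brief burst of very large torsion at the analogous point, and one might look for the same phenomenon in the target group of the map $\iota$ above. We have also kept $k$ fixed throughout, and we do not know how quickly it may grow with $n$ before Theorem~\ref{thm:hit} fails.

\end{document}
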